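\documentclass[twocolumn,pre]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\media}[1]{\langle #1 \rangle}
\newcommand{\lF}{\lambda_{\mathrm F}}
\newcommand{\lS}{\lambda_{\mathrm{SG}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact critical surfaces for frustrated models defined over small-world networks.\\ First, second and third order phase transitions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate rigorously the paramagnetic region of the Ising model on a $d_0$-dimensional lattice with coupling $J_0$ and random shortcuts of connectivity $c$. The shortcut couplings $J$ may have any distribution with finite variance. For $J_0\geq0$ the system is paramagnetic if and only if the lattice alone is not ordered, $c\,\overline{\tanh\beta J}\,\tilde\chi_0\leq1$, and $c\,\overline{\tanh^2\beta J}\,B_0\leq1$. Here $\tilde\chi_0$ and $B_0$ are the sums of the two-point function of the lattice and of its square. The overlap is continuous across the whole boundary. The ferromagnetic transition is of second order, and for symmetric couplings the spin glass transition is of third order. For $d_0\geq2$ this corrects the effective field theory of Ostilli and Mendes, which puts the spin glass transition at a strictly lower temperature and makes it of first order. For $J_0<0$ we prove that first-order transitions occur, but not where that theory places them. As applications we discuss the Viana-Bray model, the chain, and the lattices with $d_0\geq5$, whose critical temperature is not moved by a small density of symmetric shortcuts.
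\end{abstract}

\maketitle

\section{Introduction}

A small-world network is a regular lattice to which a sparse set of random bonds, the shortcuts, has been added \cite{Watts}. A spin model on such a network inherits short loops from the lattice and a mean-field character from the shortcuts \cite{Barrat,Herrero}. When the couplings compete it is also frustrated, and a spin glass (SG) phase appears besides the paramagnetic (P) and ferromagnetic (F) ones.

For lattice dimension $d_0=1$ the phase diagram was obtained with replicas \cite{Niko}. For general $d_0$ the P-F threshold was found by series expansion \cite{Hastings}, and the most complete picture is the effective field theory (EFT) of Ostilli and Mendes \cite{OM}. The EFT expresses the P-F and P-SG surfaces through the susceptibility of the lattice alone. It predicts first-order P-SG transitions for $2\leq d_0<\infty$, and first-order P-F transitions for a negative lattice coupling $J_0$. Simulations \cite{FMO} support its second-order P-F surface, but find a first-order transition away from the predicted temperature.

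The rigorous results known to us concern neighboring models. Without the lattice one has the Viana-Bray model \cite{VB}. For symmetric couplings its high temperature region is known \cite{GT}, and a variational formula for its free energy has recently been proved \cite{MP}. A lattice with dense Gaussian couplings in place of the shortcuts was solved at sufficiently high temperature in \cite{CGT}. None of these works gives the critical surface of a frustrated small-world model. Where, then, does the P phase end when the lattice has loops? Is the transition continuous? Can the P phase reappear further on?

In this paper we answer these questions for $J_0\geq0$, in every dimension and for an arbitrary distribution of the shortcut couplings, and we answer them in part for $J_0<0$. Roughly speaking, a spin glass perturbation travels through the lattice with the square of the two-point function. The EFT uses instead the two-point function at squared bond strength. The two agree on a chain, but not in the presence of loops.

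Several of our tools come from earlier work. The lattice is controlled through the correlation inequality of Ding, Song and Sun \cite{DSS}. The use of a planted model and its reduction to a tree follow \cite{MNS,CKPZ}, and second moment recursions on trees go back to \cite{KS,EKPS}. The amplification of a small amount of information is the robust reconstruction of \cite{JM}, and our use of it to exclude a P state is close in spirit to \cite{BMR}. Appendix A adapts the interpolation of \cite{Guerra,FL}. We have not found elsewhere the interpolation of Sec.~VIIC, which carries quantitative estimates from the planted model to the physical one.

The paper is organized as follows. Sec.~II defines the models. Sec.~III states the results, separately for $J_0\geq0$ and $J_0<0$, and compares them with the EFT. Secs.~IV and V contain the applications. The proofs occupy Secs.~VI-IX and two appendices, and Sec.~X concludes.

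\section{Random Ising models on small-world networks}

Let $\mathcal L_0$ be the periodic hypercubic lattice of dimension $d_0\geq1$, even side $L$ and bond set $\Gamma_0$, with $N=L^{d_0}$ sites. The Hamiltonian is
\begin{equation}
H=-J_0\sum_{(i,j)\in\Gamma_0}\sigma_i\sigma_j-\sum_{e\in\G}J_e\sigma_e ,
\end{equation}
where $\sigma_e=\sigma_i\sigma_j$ for a shortcut $e=(i,j,J_e)$. The set $\G$ is a Poisson process with intensity $(c/2N)\,d\mu(J)$ on each ordered pair $(i,j)$. We assume only $c>0$, $\int J^2d\mu<\infty$ and $\mu\neq\delta_0$. This ensemble can be coupled to the Bernoulli ensemble of \cite{OM} so that they differ in a number of bonds with bounded mean. The two therefore have the same free energy density and the same P region.

A bar denotes the average over $\G$, and the label $0$ refers to the \textit{unperturbed model}, which has no shortcuts. We put
\begin{equation}
K=\beta J_0,\quad t=\tanh(\beta J),\quad t_k=\int d\mu\,t^k .
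\end{equation}
Let $m=N^{-1}\sum_i\sigma_i$ and $C_{ij}=\media{\sigma_i\sigma_j}$, and let $q_{12}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ be the overlap of two replicas. The order parameter is
\begin{equation}\label{Q}
Q_N=\overline{\media{q_{12}^2}}=\frac1{N^2}\sum_{i,j}\overline{C_{ij}^2}\geq\Big(\overline{\media{m^2}}\Big)^2 .
\end{equation}
The \textit{P region} is the set of parameters for which $Q_N\to0$. The free energy density is
\begin{equation}
-\beta f=-\beta f_0+\frac c2\int d\mu\log\cosh(\beta J)+\varphi_N ,
\end{equation}
and its non trivial part is
\begin{equation}
\varphi_N=\frac1N\overline{\log\hat Z},\qquad \hat Z=\Big\langle\prod_{e\in\G}(1+t_e\sigma_e)\Big\rangle_0 .
\end{equation}

We now list the facts that we need about the unperturbed model; see \cite{FV} for the GKS and FKG inequalities. Let $K_c$ be its critical coupling, with $K_c=\infty$ for $d_0=1$. Reversing one sublattice maps $K$ into $-K$, which we call the gauge transformation.

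\textbf{(a)} In any finite ferromagnet, for arbitrary fields $\bm g$ and fields $\bm k$ with values in $[0,\infty]$, one has \cite{DSS}
\begin{equation}\label{DSS}
\media{\sigma_o}_{\bm g+\bm k}-\media{\sigma_o}_{\bm g-\bm k}\leq\media{\sigma_o}_{\bm k}-\media{\sigma_o}_{-\bm k}.
\end{equation}

\textbf{(b)} For $|K|\leq K_c$ and any uniform field term $h\sum_i\sigma_i$ there is a unique Gibbs state $\nu_h$ on $\mathbb Z^{d_0}$. For $h=0$ this is the continuity of the transition \cite{ADS}, and Eq.~(\ref{DSS}) extends it to all fields. We define
\begin{gather}
G_0(x)=\nu_0(\sigma_0\sigma_x),\qquad m_0(h)=\nu_h(\sigma_0),\nonumber\\
\tilde\chi_0=\sum_xG_0(x),\qquad B_0=\sum_xG_0(x)^2,\\
\psi_0(h)=\lim_N\frac1N\log\media{e^{hNm}}_0,\nonumber\\
I_0(m)=\sup_h[hm-\psi_0(h)].\nonumber
\end{gather}
The sum $B_0$ is the bubble diagram. We have $\psi_0'=m_0$, and $I_0$ is non negative and continuous on $[-1,1]$. We do not use $\tilde\chi_0$ at $K=-K_c$.

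\textbf{(c)} For $|K|<K_c$ correlations decay exponentially, uniformly in $L$ \cite{ABF}. The model is strongly mixing in all volumes and fields \cite{DSS}, hence completely analytic \cite{DS}. In particular $I_0(m)=m^2/(2\tilde\chi_0)+O(m^4)$.

\textbf{(d)} For $0\leq K\leq K_c$ the function $m_0(h)$ is concave on $h\geq0$ \cite{GHS}. Its slope at the origin is $\tilde\chi_0$, which is infinite at $K_c$. Hence
\begin{equation}\label{GHS}
I_0(m)\geq\frac{m^2}{2\tilde\chi_0},\qquad I_0(m_0(h))\leq\frac{h\,m_0(h)}2 .
\end{equation}

\textbf{(e)} For $K>K_c$ every translation invariant Gibbs state is a mixture of the two pure states, whose magnetizations are $\pm m_*\neq0$ \cite{Gibbs}.

\section{The paramagnetic region}

\subsection{The general criterion}

The phase diagram is governed by the two numbers
\begin{equation}
\lF=c\,t_1\tilde\chi_0,\qquad \lS=c\,t_2B_0 ,
\end{equation}
with $\lF=0$ if $t_1=0$, and by the two functions
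\begin{align}
\Psi(m)&=\frac{c\,t_1}2m^2-I_0(m),\\
\tilde\Psi(m)&=\frac c2\int d\mu\log(1+tm^2)-I_0(m).
\end{align}
Let $g(x)=x-\log(1+x)$. Since $g(x)\geq x^2/4$ on $(-1,1]$,
\begin{equation}\label{PsiPsi}
\tilde\Psi(m)\leq\Psi(m)-\frac{c\,t_2}8m^4 .
\end{equation}
A statement about $m$ is meant to hold with averaged Gibbs probability tending to one. An inequality for $\varphi$ is meant to hold for every limit point of $\varphi_N$.

\begin{theorem}\label{T1}
Let $J_0$ have either sign.

(i) If $|K|>K_c$, or if $|K|\leq K_c$ and $\lS>1$, then $\liminf Q_N>0$.

(ii) Let $|K|\leq K_c$, $\lS\leq1$, and $\tilde\Psi(m)<0$ for all $m\neq0$. Then $Q_N\to0$ and $\varphi_N\to0$, and every local correlation function converges in probability to that of $\nu_0$.

(iii) Let $-K_c<K\leq K_c$ and $\lS\leq1<\lF$. Then $\varphi>0$, $|m|$ is bounded away from zero, and $\liminf Q_N>0$.
\end{theorem}

\subsection{Critical surfaces and critical behavior}

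In what follows $a$ and $A$ are positive constants that may change from line to line. They do not depend on $N$ or on the small parameter of the estimate, and they are locally uniform in the other parameters.

\subsubsection{The case $J_0\geq0$}

If $\lF\leq1$, Eq.~(\ref{GHS}) gives $\Psi\leq0$, and then Eq.~(\ref{PsiPsi}) gives $\tilde\Psi<0$ for $m\neq0$. The three parts of Theorem~\ref{T1} thus cover all parameters, and we obtain our main result:
\begin{equation}\label{main}
\boxed{\ Q_N\to0\iff K\leq K_c,\ \ \lF\leq1,\ \ \lS\leq1\ }
\end{equation}
This includes the critical surfaces and the multicritical points. It also shows that there is no further P region at larger $c$. The boundary is crossed as follows.

\begin{theorem}\label{T2}
Let $J_0\geq0$.

(i) $\limsup_NQ_N$ tends to zero when $(\beta,c)$ approaches any point of the P region.

(ii) Let $K<K_c$, $\lF\leq1$ and $\lS=1+\epsilon$, with $0<\epsilon\leq1$. Then
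\begin{equation}\label{cubic}
-A\epsilon^3\leq\varphi<0 ,
\end{equation}
and $m^2\leq A\epsilon^3$ if $\lF<1$. If $\mu$ is symmetric, then also $\varphi\leq-a\epsilon^3$. In that case the mean of $Q_N$ over the connectivities in $[c/(1+\epsilon),c]$ lies between $a\epsilon^2$ and $A\epsilon^2$ for large $N$.

(iii) Let $K<K_c$, $\lS<1$ and $\lF=1+\epsilon$, with $\epsilon>0$ small. Then
\begin{equation}
a\epsilon^2\leq\varphi\leq A\epsilon^2,\qquad a\epsilon\leq m^2\leq A\epsilon .
\end{equation}
\end{theorem}

For $|K|<K_c$, $\lS$ is a smooth function of $\beta$ with positive derivative, so in (ii) $\epsilon$ is comparable to $T_c-T$. For symmetric couplings the P-SG transition is therefore of third order, with $\alpha=-1$. Part (iii) gives the classical exponents $0$ and $1/2$ for the specific heat and the magnetization at the P-F transition, also in the presence of frustration.

\subsubsection{The case $J_0<0$}

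If $t_1\leq0$ we have again $\Psi\leq0$, so the P region is exactly $|K|\leq K_c$, $\lS\leq1$. This covers the fully antiferromagnetic network, a rewired version of which was simulated in \cite{HerreroAF}. If $t_1>0$, the function $\Psi$ may have a second maximum while $\lF<1$.

\begin{theorem}\label{T3}
Let $-K_c<K<0$, $\lS\leq1$ and $\lF<1$. Choose $m_1>0$ such that $\Psi(m)<0$ for $0<|m|\leq m_1$, which is possible by fact (c).

(i) For every $\delta>0$ the averaged Gibbs probability of $\delta\leq|m|\leq m_1$ tends to zero.

(ii) If $\max\Psi>\frac c2\int d\mu\,g(-|t|)$, then $|m|>m_1$.

(iii) If $\max\Psi=0$ and $\lS<1$, a whole neighborhood of the given parameters lies in the P region.
\end{theorem}

By (i), in this range a magnetization can appear only through a jump. Sec.~IV shows that such jumps do occur.

\subsection{Comparison with the effective field theory}

The condition $\lF=1$ is the second-order P-F surface of \cite{Hastings,OM}, which is thus confirmed. The P-SG surface of \cite{OM} is instead
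\begin{equation}\label{EFT}
c\,t_2\,\tilde\chi_0(K^{(\mathrm{SG})})=1,\qquad\tanh K^{(\mathrm{SG})}=\tanh^2K .
\end{equation}
In Appendix B we prove that
\begin{equation}\label{strict}
B_0(K)>\tilde\chi_0(K^{(\mathrm{SG})})\quad\text{for } d_0\geq2,\ 0<|K|\leq K_c .
\end{equation}
Hence, for $d_0\geq2$ and $J_0\neq0$, the P phase has ended strictly before the surface (\ref{EFT}) is reached. Sec.~IIID of \cite{OM} asserts the opposite inequality when (\ref{EFT}) precedes the P-F surface, and deduces from it a first-order P-SG transition. Theorem~\ref{T2}(i) excludes such a transition for $J_0\geq0$. The EFT also gives a jump of the specific heat at the P-SG surface, that is, a singular part of order $\epsilon^2$. This is excluded by Eq.~(\ref{cubic}).

For $t_1>0$, the EFT determines the magnetization by maximizing $\psi_0(ct_1m)-ct_1m^2/2$, whose maximum equals $\max\Psi$ by Legendre duality. Its first-order surface is where $\max\Psi=0$ is attained also at some $m\neq0$. By Theorem~\ref{T3}(iii), the points of this surface with $\lF,\lS<1$ are interior to the P region. This agrees with the direction of the shift observed in \cite{FMO}.

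Our results have the following limits. For $J_0<0$ and $t_1>0$ we bound the first-order surface from both sides but do not compute it. We obtain exponents but not amplitudes, and the bound $\varphi\leq-a\epsilon^3$ only for symmetric $\mu$. We do not treat the F-SG frontier.

\section{Small world in $d_0=0$ and $d_0=1$ dimension}

For $J_0=0$ we have $\tilde\chi_0=B_0=1$. Eq.~(\ref{main}) becomes $ct_1\leq1$, $ct_2\leq1$, which proves the prediction of \cite{VB} for any $\mu$, symmetric or not.

For the chain $G_0(x)=(\tanh K)^{|x|}$, so that
\begin{equation}
\lF=c\,t_1e^{2K},\qquad\lS=c\,t_2\cosh(2K).
\end{equation}
For $J_0\geq0$ this proves the replica result of \cite{Niko}. Here $B_0=\tilde\chi_0(K^{(\mathrm{SG})})$, which explains the agreement between \cite{Niko} and the EFT.

Now let $J_0<0$ and $\mu=\delta_J$ with $J>0$. The transfer matrix gives $\psi_0''''(0)=e^{2K}-3e^{6K}$, which is positive for $e^{-4K}>3$. The quartic coefficient of $I_0$ is then negative. There is therefore a number $\theta<1/\tilde\chi_0$ such that $\max\Psi>0$ when $ct=\theta$.

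Keep $K$ and $c$ fixed, and increase $J$ until $ct=\theta$. Along this path $\lF<1$, one value of $m_1$ serves throughout, and both $\lS$ and $c\,g(-t)$ are $O(1/c)$. For large $c$, the path starts in the P region, by Theorem~\ref{T1}(ii), and ends with $|m|>m_1$, by Theorem~\ref{T3}(ii). The magnetization never takes intermediate values, by Theorem~\ref{T3}(i). A first-order transition therefore takes place. The same argument applies in any dimension when $-K_c<K<0$ and $\psi_0''''(0)>0$.

\section{Small world in $d_0\geq2$ dimensions}

The two sides of Eq.~(\ref{strict}) differ already because of the plaquettes. With $z=\tanh K$, nearest neighbors have $G_0=z+2(d_0-1)z^3+O(z^5)$, and diagonal neighbors have $G_0=2z^2+O(z^4)$. Hence
\begin{equation}
B_0(K)-\tilde\chi_0(K^{(\mathrm{SG})})=12\,d_0(d_0-1)z^4+O(z^6).
\end{equation}

Let $\mu$ be symmetric, let $J_0\neq0$, and let $T_{c0}$ be the critical temperature of the unperturbed model. The bubble diagram $B_0(K_c)$ is infinite for $d_0=2,3,4$ and finite for $d_0\geq5$ \cite{DP}. For $d_0\leq4$, therefore, every $c>0$ gives a critical temperature $T_c>T_{c0}$, the unique root of $\lS=1$. For $d_0\geq5$, instead,
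\begin{equation}
T_c=T_{c0}\quad\text{if and only if}\quad c\leq\frac1{t_2B_0}\bigg|_{T=T_{c0}} .
\end{equation}
Above four dimensions, a finite density of symmetric shortcuts thus leaves the critical temperature exactly unchanged.

\section{Upper bounds on the free energy and on the overlap}

We use three standard properties of a Poisson process of intensity $s\,n(de)$ \cite{LP}:
\begin{align}
\partial_s\E\,\mathcal O(\G)&=\int n(de)\,\E[\mathcal O(\G+e)-\mathcal O(\G)],\label{Pder}\\
\E\sum_{e\in\G}\mathcal O(e,\G)&=s\int n(de)\,\E\,\mathcal O(e,\G+e),\label{Mecke}\\
\mathrm{Var}\,\mathcal O(\G)&\leq s\int n(de)\,\E[\mathcal O(\G+e)-\mathcal O(\G)]^2.\label{Poinc}
\end{align}
Adding the shortcut $(i,j,J)$ multiplies $\hat Z$ by $1+tC_{ij}$, and by convexity
\begin{equation}\label{logb}
|\log(1+tC)|\leq-|C|\log(1-|t|)\leq2\beta|J||C| .
\end{equation}

Let $S\subset[-1,1]$ be a finite union of closed intervals of positive length. A suffix $S$ means that the configurations are restricted to $m\in S$. By Eqs.~(\ref{Poinc}) and (\ref{logb}), $\log\hat Z_S$ has variance $O(N)$.

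Let $|K|\leq K_c$. The Chernoff bound gives $\media{1_{m\in S}}_0\leq\exp[-N\min_SI_0+o(N)]$. Since $\overline{\hat Z_S}=\media{1_{m\in S}\,e^{Nct_1m^2/2}}_0$, the annealed free energy satisfies
\begin{equation}\label{ann}
\varphi^{\mathrm{ann}}_{N,S}\equiv\frac1N\log\overline{\hat Z_S}\leq\max_S\Psi+o(1).
\end{equation}
For the quenched one, Eq.~(\ref{Pder}) and Jensen's inequality in $(i,j)$ give
\[
\partial_c\varphi_{N,S}\leq\frac12\int d\mu\,\overline{\log(1+t\media{m^2}_S)} .
\]
We integrate this for each of finitely many short intervals covering $S$. By the variance bound, $\varphi_{N,S}$ is at most the largest of the results plus $o(1)$. Letting the lengths go to zero,
\begin{equation}\label{up}
\limsup\varphi_{N,S}\leq\max_S\tilde\Psi .
\end{equation}
Using the variance bound once more, we get
\begin{equation}\label{loc}
\max_S\tilde\Psi<\liminf\varphi_N\ \Longrightarrow\ \overline{\media{1_{m\in S}}}\to0 .
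\end{equation}

\begin{lemma}\label{L1}
For all $K$, $N$ and $S$,
\begin{equation}\label{gap}
\frac{c\,(t_2-t_4)^2}{256}\,Q_{N,S}^2\leq\varphi^{\mathrm{ann}}_{N,S}-\varphi_{N,S}.
\end{equation}
\end{lemma}

\textit{Proof.} Let
\[
X=\sum_{e\in\G}(t_e^2-t_e\sigma_e)+\frac{cN}2(t_1-t_3)m^2 .
\]
By Eq.~(\ref{Mecke}),
\[
\overline{\media X_S}=\frac c{2N}\sum_{i,j}\int d\mu\,\overline{\frac{t^2(1-t^2)C_{ij}^2}{1+tC_{ij}}}\geq\frac{cN}4(t_2-t_4)Q_{N,S}.
\]
For fixed $\sigma$, weighting the disorder by $\prod_e(1+t_e\sigma_e)$ gives a Poisson process of intensity $(c/2N)(1+t\sigma_i\sigma_j)d\mu$. Its total mass is at most $cN$, and under it $X$ has mean zero. Since $e^y-1-y\leq y^2$ for $|y|\leq1$, the weighted mean of $e^{\gamma X}$ is at most $e^{4c\gamma^2N}$ for $0\leq\gamma\leq1/2$. Two applications of Jensen's inequality yield
\begin{align*}
\gamma\overline{\media X_S}&\leq\log\overline{\hat Z_S\media{e^{\gamma X}}_S}-\overline{\log\hat Z_S}\\
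&\leq N\big[\varphi^{\mathrm{ann}}_{N,S}-\varphi_{N,S}+4c\gamma^2\big].
\end{align*}
Now take $\gamma=(t_2-t_4)Q_{N,S}/32$. $\square$

\section{Mapping to a planted model}

\subsection{The planted model}

Fix $|K|\leq K_c$ and a field $h$, and write $m_0=m_0(h)$. Consider the unperturbed measure on $\mathcal L_0$ in the field $h$. By fact (b), distant boxes are asymptotically independent, so the frequencies of local patterns converge in probability to $\nu_h$. Choose $\delta_N\to0$, with $N\delta_N\to\infty$, such that $|m-m_0|\leq\delta_N/2$ with probability tending to one. Let $\pi_N$ be this measure conditioned on $|m-m_0|\leq\delta_N$, and define
\begin{gather}
W(\G,s)=\sum_\sigma\pi_N(\sigma)\,e^{-Nst_1m^2/2}\prod_{e\in\G}(1+t_e\sigma_e),\label{W}\\
D_N=-\frac1N\overline{\log W(\G,c)} .\nonumber
\end{gather}
Restrict $\hat Z$ to $|m-m_0|\leq\delta_N$ and use $I_0(m_0)=hm_0-\psi_0(h)$. For any neighborhood $S$ of $m_0$ this gives
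\begin{equation}\label{low}
\varphi_N\geq\varphi_{N,S}\geq\Psi(m_0)-D_N-o(1).
\end{equation}
We therefore need an upper bound on $D_N$.

In the \textit{planted model} of connectivity $s$, we draw $\sigma^*$ from $\pi_N$, and then draw shortcuts with intensity $(s/2N)(1+t\sigma_i^*\sigma_j^*)d\mu$. The likelihood ratio of these shortcuts with respect to ordinary ones is $W(\G,s)$. The summand of Eq.~(\ref{W}), normalized, is the law of $\sigma^*$ given the shortcuts. Put
\[
C^*_{ij}=\E[\sigma_i^*\sigma_j^*|\G],\qquad b_N(s)=\frac1{N^2}\sum_{i,j}\E\,(C^*_{ij})^2 .
\]

\begin{lemma}\label{L2}
Let $B_0<\infty$, $|m_0|\leq1/2$ and $\lambda=st_2B_0$. Then $\limsup b_N(s)\leq p^2$, where
\begin{align}
p&\leq A\big[(\lambda-1)_++|m_0|\big],\label{p1}\\
p&\leq\frac{2m_0^2}{1-\lambda}\quad\text{if }1-\lambda>2|m_0|.\label{p2}
\end{align}
\end{lemma}

\subsection{Proof of Lemma \ref{L2}: the tree of boxes}

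Let $\Lambda=\{-R,\dots,R\}^{d_0}$, with outer boundary $\partial\Lambda$. The \textit{tree of boxes} of depth $\ell$ around a site $i$ is built as follows. Generation zero is the box $i+\Lambda$. Each unused shortcut that leaves a box of generation $k<\ell$ leads to the center of a box of generation $k+1$. Of generation $\ell$ we keep only the centers. For fixed $R$ and $\ell$ the number of boxes is bounded in probability, and their mutual distances diverge with $N$.

Since the pattern frequencies converge, the tree with its planted spins converges in total variation to the following process. The root carries a configuration $\eta$ drawn from $\nu_h$. Each $x\in\Lambda$ has a Poisson process of children $(J,\eta')$ with intensity
\[
s\,(1+t\eta_x\eta_0')\,d\mu(J)\,\nu_h(d\eta'),
\]
and the children reproduce in the same way. Suppose that we observe the tree, its couplings, the spins on the outer boundaries of the boxes, and the spins of generation $\ell$. Let $u^{(\ell)}$ be the conditional mean of $\eta_0$ given these data, and put $p_\ell=\E(u^{(\ell)})^2$.

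In the finite system, choose $i$ and $j$ uniformly, and let $V$ be the union of the boxes of generations less than $\ell$ in their two trees. Reveal $\sigma^*$ outside $V$, in addition to $\G$. This can only increase the mean square of the conditional expectation of $\sigma_i^*\sigma_j^*$.

Consider the summand of Eq.~(\ref{W}) as a function of the spins in $V$. With probability tending to one, the constraint in $\pi_N$ is inactive, and the exponential is proportional to $\exp[-st_1m_0\sum_{x\in V}\sigma_x+o(1)]$. The latter is the Poisson normalization in the limiting process. The conditional law therefore tends to the product of the conditional laws on two independent trees, and
\begin{equation}\label{bp}
\limsup b_N(s)\leq p_\ell^2\qquad\text{for all }R,\ell.
\end{equation}

We now derive a recursion for $p_\ell$. In a tree of depth $\ell+1$, the data of a child of the root enter only through $y=tu^{(\ell)}$, with $u^{(\ell)}$ computed on the subtree of that child. Given $\eta$, the values $y$ at the site $x$ form a Poisson process of intensity $s(1+y\eta_x)\rho(dy)$. Here $\rho$ is the law of the product of independent copies of $t$ and $u^{(\ell)}$. Thus
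\[
\int y^2d\rho=t_2p_\ell,\qquad\int y^2(1-|y|)d\rho\geq\kappa p_\ell,
\]
where $\kappa=\int d\mu\,t^2(1-|t|)>0$.

Give the children independent uniform arrival times in $[0,1]$. Let $u_x(\tau)$ be the mean of $\eta_x$ given $\eta_{\partial\Lambda}$ and the children arrived by time $\tau$. The likelihood factorizes over the sites, so the conditional law of $\eta$ is an Ising model in $\Lambda$ with some fields. Its covariance is
\[
\mathrm{Cov}(\eta_0,\eta_x)=\frac{1-u_x^2}2\big[\media{\eta_0}_{\eta_x=1}-\media{\eta_0}_{\eta_x=-1}\big].
\]
Apply Eq.~(\ref{DSS}) with $\bm k$ infinite at $x$ and zero elsewhere, after a gauge transformation if $K<0$. Together with FKG and GKS it gives
\begin{equation}\label{cov}
|\mathrm{Cov}(\eta_0,\eta_x)|\leq|G_0(x)|\,(1-u_x^2).
\end{equation}

The process $u_0(\tau)$ is a bounded martingale of finite variation. A child with value $y$ arrives at $x$ with conditional rate $s(1+yu_x)\rho(dy)$, and it makes $u_0$ jump by $y\,\mathrm{Cov}(\eta_0,\eta_x)/(1+yu_x)$. Therefore $U(\tau)=\E\,u_0(\tau)^2$ obeys
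\[
U'\leq s\sum_{x\in\Lambda}G_0(x)^2\int d\rho\;y^2\,\E\frac{(1-u_x^2)^2}{1+yu_x}.
\]
Since $1-u^2\leq1-y^2u^2$, we have
\[
\frac{(1-u^2)^2}{1+yu}\leq(1-u^2)(1-yu)\leq1-yu-(1-|y|)u^2 .
\]
We use $\E u_x=m_0$, and keep the last term only for $x=0$. This gives
\[
U'\leq\lambda(1+|m_0|)p_\ell-s\kappa p_\ell\,U .
\]
Here $U(1)=p_{\ell+1}$, and $U(0)=m_0^2+\varepsilon_R$, where $\varepsilon_R\to0$ as $R\to\infty$ by fact (b). Integrating, and using $(1-e^{-x})/x\leq1/(1+x/2)$,
\[
p_{\ell+1}\leq m_0^2+\varepsilon_R+\frac{\lambda(1+|m_0|)p_\ell}{1+\kappa'\lambda p_\ell},\qquad\kappa'=\frac\kappa{2t_2B_0}.
\]
The right side is continuous and increasing in $p_\ell$. Hence $p=\liminf_R\limsup_\ell p_\ell$ satisfies
\[
p\leq m_0^2+\frac{\lambda(1+|m_0|)p}{1+\kappa'\lambda p}.
\]
Dropping the denominator gives Eq.~(\ref{p2}). If $p\leq|m_0|$, Eq.~(\ref{p1}) is trivial. Otherwise $m_0^2\leq|m_0|p$, and division by $p$ gives
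\[
\kappa'p\leq\frac{1+|m_0|}{1-|m_0|}-\frac1\lambda\leq4|m_0|+(\lambda-1)_+ .
\]
Together with Eq.~(\ref{bp}) this proves the lemma. $\square$

\subsection{Back to the random model}

We now remove the planted shortcuts and replace them with a slightly smaller number of ordinary ones. The deficit pays for the error made in the exchange.

\begin{lemma}\label{L3}
Let $\gamma(s)$ be piecewise constant on $[0,s_1]$, with $0<\gamma\leq1$ and $\int_0^{s_1}(1-\gamma)ds\geq c$. Put $j_1=\beta\int|J|d\mu$. Then
\begin{equation}\label{transfer}
D_N\leq\frac{2j_1^2}{t_2}\int_0^{s_1}\frac{b_N(s)}{\gamma(s)}\,ds .
\end{equation}
\end{lemma}

\textit{Proof.} Let $\G_s$ be planted shortcuts of connectivity $s$, and let $\G'_r$ be independent ordinary shortcuts of connectivity $r$. Define
\[
\Phi(s,r)=\frac1N\E\log W(\G_s\cup\G_r',\,s+r).
\]
Then $\Phi(0,c)=-D_N$, and $\Phi(s,0)\geq0$ because it is a relative entropy. Let $C_{ij}$ now be the correlations in the measure defined by $W(\G_s\cup\G_r',s+r)$, and put $\mathcal Q=N^{-2}\sum_{i,j}\E\,C_{ij}^2$. By Eq.~(\ref{Pder}),
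\begin{equation}\label{dr}
-\partial_r\Phi=\frac1{2N^2}\sum_{i,j}\E\int d\mu\,g(tC_{ij})\equiv\Gamma\geq\frac{t_2}8\mathcal Q .
\end{equation}
In $\partial_s\Phi$ the added shortcut carries the extra weight $1+t\sigma_i^*\sigma_j^*$. Since $\G_r'$ is independent of $(\sigma^*,\G_s)$, conditioning on all the shortcuts replaces $\sigma_i^*\sigma_j^*$ by $C_{ij}^*$. Using Eq.~(\ref{logb}) and the Schwarz inequality,
\begin{align*}
\partial_s\Phi&=-\Gamma+\frac1{2N^2}\sum_{i,j}\E\int d\mu\;tC_{ij}^*\log(1+tC_{ij})\\
&\leq-\Gamma+j_1\sqrt{\mathcal Q\,b_N(s)} .
\end{align*}
Start from $(s_1,0)$ and lower $s$ at unit speed, while raising $r$ at speed $1-\gamma(s)$. Along this path the derivative of $\Phi$ is at least
\[
\frac{\gamma t_2}8\mathcal Q-j_1\sqrt{\mathcal Q\,b_N}\geq-\frac{2j_1^2\,b_N}{t_2\gamma}.
\]
The path ends at $(0,r)$ with $r\geq c$, and $\Phi(0,c)\geq\Phi(0,r)$ by Eq.~(\ref{dr}). $\square$

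Let $D=\limsup D_N$. For small $|m_0|$ we claim that
\begin{align}
D&\leq A\epsilon^3&&\text{if }h=0,\ \lS\leq1+\epsilon,\label{D1}\\
D&\leq A|m_0|^{9/4}&&\text{if }\lS\leq1,\label{D2}\\
D&\leq Am_0^4&&\text{if }\lS<1,\label{D3}
\end{align}
where $0\leq\epsilon\leq1$. We pass to the limit in Eq.~(\ref{transfer}) by Fatou's lemma, since $b_N\leq1$.

Put $c_*=1/(t_2B_0)$. Take $\gamma=\gamma_0$ on $[0,c_*]$, and $\gamma=1/2$ on $[c_*,c_*(1+2\epsilon+2\gamma_0)]$. This choice is admissible for $c\leq c_*(1+\epsilon)$.

If $h=0$, Eq.~(\ref{p1}) gives $p=0$ on the first interval, and $D\leq A(\epsilon+\gamma_0)^3$. Letting $\gamma_0\to0$ proves Eq.~(\ref{D1}).

For Eq.~(\ref{D2}) take $\epsilon=0$. Eqs.~(\ref{p1}) and (\ref{p2}) give $\int_0^{c_*}p^2ds\leq A|m_0|^3$, so that
\[
D\leq A\big[|m_0|^3/\gamma_0+\gamma_0(\gamma_0+|m_0|)^2\big].
\]
We then choose $\gamma_0=|m_0|^{3/4}$.

For Eq.~(\ref{D3}) take instead $s_1=(c+c_*)/2$ and $\gamma=1-c/s_1$, and use Eq.~(\ref{p2}).

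Finally, integrating Eq.~(\ref{dr}) at $s=0$ gives, for every $h$,
\begin{equation}\label{D4}
D\leq\frac c2\int d\mu\,g(-|t|).
\end{equation}

\section{Instability of the paramagnetic phase}

In this section we prove Theorem~\ref{T1}(i). We suppose that $Q_N\to0$ along a subsequence, take all limits along it, and derive a contradiction. The idea is that the spins would then be correlated with a vector specified by very few bits, which a vanishing overlap forbids.

\subsection{Two properties of a vanishing overlap}

\begin{lemma}\label{L4}
Let $V$ be a set of sites of bounded size, which may depend on $N$. Let $\mathcal O$ be a function of the spins in $V$ with $|\mathcal O|\leq1$. If $Q_N\to0$, deleting the shortcuts that touch $V$ changes $\media{\mathcal O}$ by $o(1)$ in probability.
\end{lemma}

\textit{Proof.} The number of these shortcuts and the sum of their $|J|$ are bounded in probability. Deleting any of them thus changes the Gibbs measure by a density that is bounded in probability, so $\media{q_{12}^2}$ still tends to zero. Delete them all and put them back one at a time. With probability tending to one each has the form $(x,j,J)$, with $x\in V$ and $j$ uniform outside $V$ and independent of the current measure. It changes $\media{\mathcal O}$ into
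\[
\frac{\media{\mathcal O}+t\media{\mathcal O\sigma_x\sigma_j}}{1+t\media{\sigma_x\sigma_j}} .
\]
For any $\mathcal O'$ with $|\mathcal O'|\leq1$ we have
\[
\frac1N\sum_j\media{\mathcal O'\sigma_j}^2=\media{\mathcal O'(\sigma^1)\mathcal O'(\sigma^2)q_{12}}\leq\media{q_{12}^2}^{1/2}.
\]
Both corrections therefore vanish in probability. $\square$

After the deletion, the conditional law inside $V$ is that of the unperturbed model. Taking $V$ to be a large box, or a union of large boxes, we draw two consequences.

\textbf{(A)} Every weak limit of $\overline{\media{\cdot}}$ is a translation invariant Gibbs state of the unperturbed model.

\textbf{(B)} Let $|K|\leq K_c$, and take finitely many boxes of fixed size whose mutual distances diverge. By fact (b), the Gibbs law of their spins converges in probability to a product of copies of $\nu_0$.

Next, split $\G$ into independent Poisson processes $\G_1$ and $\G_2$, of connectivities $c_1\geq0$ and $c_2=c-c_1>0$.

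\begin{lemma}\label{L5}
Let $v\in[-1,1]^N$ be a function of $\sigma$, of $\G_1$, and of auxiliary random variables independent of $\G$. Suppose that $v$ takes at most $n$ values as $\sigma$ varies, where $\overline{\log n}\leq\varepsilon N$ and $0<\varepsilon\leq1$. Then
\begin{equation}\label{compress}
t_2\,\overline{\Big\langle\Big(\frac{v\cdot\sigma}N\Big)^2\Big\rangle}\leq Q_N^{1/2}+\Big(1+\frac2{c_2}\Big)\sqrt\varepsilon .
\end{equation}
\end{lemma}

\textit{Proof.} Let
\[
X(v)=\sum_{(i,j,J)\in\G_2}t\,v_iv_j-\frac{c_2t_1}{2N}\Big(\sum_iv_i\Big)^2 .
\]
For fixed $v$ this variable is centered, and $\log\overline{e^{\gamma X}}\leq\gamma^2c_2N/2$ for $0\leq\gamma\leq1$. The set of values of $v$ is independent of $\G_2$. Bounding the maximum of $e^{\gamma X}$ over this set by the sum, with $\gamma=\sqrt\varepsilon$, we find
\[
\overline{\media X}\leq\overline{\max_vX(v)}\leq(1+c_2/2)\sqrt\varepsilon\,N .
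\]
On the other hand, by Eq.~(\ref{Mecke}) the first term of $X$ has mean
\[
\frac{c_2}{2N}\sum_{i,j}\int d\mu\;t\,\overline{\left[\frac{\media{v_iv_j(1+t\sigma_i\sigma_j)}}{1+tC_{ij}}\right]} .
\]
The ratio is at most one in modulus, so it differs from its numerator by at most $|C_{ij}|$. Hence
\[
\overline{\media X}\geq\frac{c_2N}2\Big[t_2\overline{\media{(v\cdot\sigma/N)^2}}-Q_N^{1/2}\Big].
\]
Comparing the two bounds gives Eq.~(\ref{compress}). $\square$

To reach a contradiction it is enough to find, for each $\varepsilon$, such a $v$ with $\liminf\overline{\media{v\cdot\sigma}}/N\geq a$, where $a>0$ and $c_2$ do not depend on $\varepsilon$.

\subsection{$|K|>K_c$}

Let $K>K_c$ and $c_1=0$. Tile all but $o(N)$ sites with cubes of side $R$. In each cube let $v$ be the sign of the total spin, with ties broken as $+1$, and let $v=0$ elsewhere. Then $\log n\leq NR^{-d_0}$. By (A) and fact (e), $\liminf\overline{\media{v\cdot\sigma}}/N\geq m_*$ for every $R$, which is the required contradiction.

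For $K<-K_c$ we use the staggered spins. Their averaged law is translation invariant because of the spin reversal symmetry, so the same argument applies.

\subsection{$|K|\leq K_c$ and $\lS>1$}

Choose a box $\Lambda$ and $c_1<c$ such that
\[
\lambda_1\equiv c_1t_2B_\Lambda>1,\qquad B_\Lambda=\sum_{x\in\Lambda}G_0(x)^2 .
\]
Mark each site independently with probability $\varepsilon$. Around a site $i$, build the tree of boxes of depth $\ell$ using only the shortcuts of $\G_1$.

At a center of generation $\ell$, let $Y^{(0)}$ be the spin divided by $\varepsilon$ if the site is marked, and zero otherwise. Going toward the root, set
\begin{equation}
Y^{(k+1)}=\frac1{\lambda_1}\sum_{x\in\Lambda}G_0(x)\sum_{e\ \mathrm{at}\ x}t_e\,Y^{(k)}_e ,
\end{equation}
where $e$ runs over the children attached at $x$. Let $v_i$ be $Y^{(\ell)}/M$ truncated to $[-1,1]$, where
\[
M=2+\frac{2|\Lambda|^2\lambda_1}{\lambda_1-1},
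\]
and let $v_i=0$ if two boxes overlap. The vector $v$ depends on $\sigma$ only through the marked spins, so $\overline{\log n}\leq\varepsilon N$.

We need the limiting law of the spins on the tree. Given the tree, the other shortcuts have the law of $\G$ conditioned on the event that no shortcut of $\G_1$ touches the explored boxes. For a tree of given size this event has probability bounded below. Property (B) therefore holds for the Gibbs measure without the shortcuts of the tree. Restoring them multiplies the product of the $\nu_0$ by $\prod_e(1+t_e\sigma_e)$, whose mean is one by spin reversal in each box.

In the limit, then, the root box has law $\nu_0$, and each of its sites has a Poisson number of children with mean $c_1$. The central spin of a child attached at $x$ has conditional mean $t_e\sigma_x$, and the rest of its box is drawn from $\nu_0$ given that spin.

We claim that $\E[Y^{(k)}|\sigma_0]=\sigma_0$, where $\sigma_0$ is the central spin of the box. This is true for $k=0$. Suppose it holds for $k$. Given the spins of its box, $Y^{(k+1)}$ is a compound Poisson sum with mean
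\[
\frac1{B_\Lambda}\sum_{x\in\Lambda}G_0(x)\sigma_x .
\]
The claim follows from $\E[\sigma_x|\sigma_0]=G_0(x)\sigma_0$.

This conditional mean is at most $|\Lambda|$ in modulus. The conditional variance is $\E(Y^{(k)})^2/\lambda_1$, since by symmetry the second moment does not depend on the central spin. Iterating,
\[
\E(Y^{(\ell)})^2\leq\frac{|\Lambda|^2\lambda_1}{\lambda_1-1}+\frac1{\varepsilon\lambda_1^{\ell}}\leq\frac M2
\]
for $\ell$ large. Truncating $Y$ to $[-M,M]$ changes it by at most $Y^2/M$. Hence $\liminf\overline{\media{v\cdot\sigma}}/N\geq1/(2M)$ for every $\varepsilon$. This contradicts Lemma~\ref{L5} and proves Theorem~\ref{T1}(i).

\section{Derivation of Theorems \ref{T1}-\ref{T3}}

\subsection{The criterion}

Let $|K|\leq K_c$ and $\lS\leq1$. Eqs.~(\ref{low}) and (\ref{D1}), with $h=0$ and $\epsilon=0$, give
\begin{equation}\label{nonneg}
\liminf\varphi_{N,S}\geq0\quad\text{for }S=[-\delta,\delta],\ \delta>0 .
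\end{equation}
If $\tilde\Psi<0$ for $m\neq0$, Eq.~(\ref{up}) then gives $\varphi_N\to0$, and Eq.~(\ref{loc}) gives $Q_N-Q_{N,S}\to0$. By Lemma~\ref{L1} and Eq.~(\ref{ann}), $\limsup Q_{N,S}^2\leq A\delta^2$. As $\delta$ is arbitrary, $Q_N\to0$. The statement on correlations is property (B). This proves Theorem~\ref{T1}(ii).

Now let $\lF>1$. Then $\Psi(m_0)\geq am_0^2$ for small $h>0$, by fact (c) if $|K|<K_c$, and by Eq.~(\ref{GHS}) if $K=K_c$. Eqs.~(\ref{low}) and (\ref{D2}) give
\[
\varphi\geq am_0^2-Am_0^{9/4}>0 .
\]
By Eq.~(\ref{loc}), a neighborhood of $m=0$ has vanishing Gibbs weight. With Eq.~(\ref{Q}) this proves Theorem~\ref{T1}(iii).

\subsection{$J_0\geq0$}

In the P region $\Psi\leq0$, so both $\varphi_N$ and $\varphi_N^{\mathrm{ann}}$ tend to zero. Both are locally Lipschitz in $(\beta,c)$, uniformly in $N$. Lemma~\ref{L1} with $S=[-1,1]$ then gives Theorem~\ref{T2}(i).

In (ii), the lower bound follows from Eqs.~(\ref{low}) and (\ref{D1}). The strict upper bound follows from Eq.~(\ref{ann}), Lemma~\ref{L1} and Theorem~\ref{T1}(i). If $\lF<1$ we have $\tilde\Psi\leq-am^2$, and Eq.~(\ref{loc}) gives $m^2\leq A\epsilon^3$.

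For symmetric $\mu$ the bound $\varphi\leq-a\epsilon^3$ is proved in Appendix A. In that case
\[
-\partial_c\varphi_N=-\frac1{4N^2}\sum_{i,j}\int d\mu\,\overline{\log(1-t^2C_{ij}^2)},
\]
which lies between $t_2Q_N/4$ and $(Q_N/2)\int d\mu\log\cosh(\beta J)$. We integrate from $c/(1+\epsilon)$, where $\varphi_N\to0$, up to $c$. This gives the statement on $Q_N$.

In (iii), Eqs.~(\ref{GHS}) and (\ref{PsiPsi}) give, for all $m$,
\begin{equation}\label{quartic}
\tilde\Psi(m)\leq\frac{\epsilon\,m^2}{2\tilde\chi_0}-\frac{c\,t_2}8m^4 ,
\end{equation}
so that $\varphi\leq A\epsilon^2$. Fact (c) and Eqs.~(\ref{low}) and (\ref{D3}) give $\varphi\geq\epsilon m_0^2/(2\tilde\chi_0)-Am_0^4$. Taking for $m_0^2$ a small multiple of $\epsilon$, we get $\varphi\geq a\epsilon^2$. By Eqs.~(\ref{loc}) and (\ref{quartic}), $m^2$ is then confined between two multiples of $\epsilon$.

\subsection{$J_0<0$}

Theorem~\ref{T3}(i) follows from Eqs.~(\ref{nonneg}) and (\ref{loc}).

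For (ii), note that $m_0(h)$ takes every value in $(-1,1)$. Eqs.~(\ref{low}) and (\ref{D4}) therefore give $\varphi>0$, and we apply Eq.~(\ref{loc}) with $S=[-m_1,m_1]$.

For (iii), since $\lF<1$, fact (c) provides an $m_1$ that serves for all nearby parameters. On $|m|\geq m_1$, Eq.~(\ref{PsiPsi}) gives $\tilde\Psi\leq-ct_2m_1^4/8$. By continuity $\tilde\Psi$ stays negative there for nearby parameters, and $\lS$ stays below one. Theorem~\ref{T1}(ii) then applies.

\section{Conclusions}

For $J_0\geq0$ we have determined the whole P region of the small-world Ising model, Eq.~(\ref{main}), for any dimension, connectivity and coupling distribution with finite variance. Two quantities of the unperturbed model are enough: its susceptibility and its bubble diagram. The boundary is always crossed continuously. For $J_0<0$ the spin glass criterion is the same, and first-order P-F transitions exist.

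The effective field theory of \cite{OM} is thus exact for the second-order P-F surface, and for the P-SG surface when $d_0\leq1$. It is not exact for the P-SG surface when $d_0\geq2$, for the order of that transition, or for the position of the first-order surface.

The exact first-order surface for $J_0<0$ remains open. So does the P-SG surface for frustrated lattices such as the triangular antiferromagnet, to which Eq.~(\ref{DSS}) does not apply.

\appendix

\section{The cubic upper bound}

Let $\mu$ be symmetric, $0\leq K<K_c$ and $\lS=1+\epsilon$. For $\tau\in[0,1]$, consider the model with connectivity $\tau c$ and independent centered Gaussian fields of variance $(1-\tau)w$. Let $\phi(\tau)$ be its free energy, normalized as $\varphi_N$, minus $(1-\tau)w/2$. Eq.~(\ref{Pder}), the symmetry of $\mu$ and Gaussian integration by parts give
\[
\phi'(\tau)\leq-\frac{ct_2}4\E\media{q_{12}^2}+\frac w2\E\media{q_{12}}\leq\frac{w^2}{4ct_2}.
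\]
Let $\media\cdot_w$ denote the unperturbed model in Gaussian fields of variance $w$. Evaluating $\phi(0)$ by another integration by parts,
\begin{equation}\label{RS}
\varphi_N\leq\frac{w^2}{4ct_2}-\frac12\int_0^w\E\media{\sigma_0}_{w'}^2\,dw' .
\end{equation}

In the next few lines $G_0$, $\tilde\chi_0$ and $B_0$ refer to the finite lattice; they converge by fact (c). By FKG and Eq.~(\ref{DSS}), the connected correlations satisfy $0\leq\media{\sigma_x;\sigma_y}_w\leq G_0(x-y)$. The Gaussian Poincar\'e inequality thus gives
\[
\E\media{\sigma_0}_w^2\leq wB_0\leq w\tilde\chi_0 .
\]
The functions $\sigma_0+\sigma_x\pm\sigma_0\sigma_x$ are increasing, so by FKG $|\media{\sigma_0\sigma_x;\sigma_y}_w|\leq G_0(y)+G_0(y-x)$. Therefore
\[
\big|\partial_w\E\media{\sigma_0\sigma_x}_w\big|=\Big|\sum_y\E\media{\sigma_y}_w\media{\sigma_0\sigma_x;\sigma_y}_w\Big|\leq2\tilde\chi_0 .
\]
The last two bounds imply $|\E\media{\sigma_0;\sigma_x}_w-G_0(x)|\leq3\tilde\chi_0w$. Projecting $\media{\sigma_0}_w$ on the linear functions of the fields, Bessel's inequality gives
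\[
\E\media{\sigma_0}_w^2\geq w\sum_x\big(\E\media{\sigma_0;\sigma_x}_w\big)^2\geq wB_0-6\tilde\chi_0^2w^2 .
\]
Inserting this in Eq.~(\ref{RS}),
\[
\varphi\leq-\frac{\epsilon\,w^2}{4ct_2}+\tilde\chi_0^2w^3 .
\]
The choice $w=\epsilon/(6ct_2\tilde\chi_0^2)$ gives
\begin{equation}
\varphi\leq-\frac{\epsilon^3}{432\,(ct_2)^3\tilde\chi_0^4}.
\end{equation}

\section{Derivation of Eq. (\ref{strict})}

By the gauge transformation we may take $K>0$. In a finite box with free boundary conditions, consider site spins $\eta_x$ and bond spins $\omega_b$ with weight
\[
\exp\Big[K\sum_{b=(x,y)}\omega_b(1+\eta_x\eta_y)+\sum_P\gamma_P\prod_{b\in P}\omega_b\Big],
\]
where $P$ runs over the plaquettes and $\gamma_P\geq0$. By GKS, $\media{\eta_0\eta_x}$ is non decreasing in each $\gamma_P$.

If all $\gamma_P=0$, summing over $\omega$ gives the Ising model with coupling $K^{(\mathrm{SG})}$. If all $\gamma_P=\infty$, then $\omega_b=\sigma_x\sigma_y$ for some $\sigma$, and $\sigma$ and $\sigma\eta$ are two independent Ising models with coupling $K$. In the infinite volume limit we obtain
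\begin{equation}\label{termwise}
G_0(x;K)^2\geq G_0(x;K^{(\mathrm{SG})})\quad\text{for all }x .
\end{equation}

To see that this is strict for a neighbor $x$ of the origin, set $\gamma_P=\infty$ on a single plaquette containing $0$ and $x$, and $\gamma_P=0$ elsewhere. Let $E$ be the event that $\eta$ is constant on that plaquette. Relative to the case in which all $\gamma_P$ vanish, the weight of $\eta$ is multiplied by $1+\tanh^4(2K)\,1_E$. A correlation $C=\media{\eta_0\eta_x}$ thus becomes
\[
\frac{C+\zeta}{1+\zeta},\qquad\zeta=\tanh^4(2K)\,\mathrm{Prob}(E).
\]
By GKS, $\mathrm{Prob}(E)\geq1/8$, and $C$ is bounded away from one uniformly in the box. The increase therefore survives the limit. The right side of Eq.~(\ref{termwise}) is summable because $K^{(\mathrm{SG})}<K_c$, and summing over $x$ gives Eq.~(\ref{strict}).

\end{document}
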